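# A short proof of the Lei–Vallières theorems on spanning trees in abelian ℓ-towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Vallières proved that, in an abelian $\ell$-tower of multigraphs, the $p$-adic valuation of the number of spanning trees at level $n$ is eventually $\mu\ell^n+\nu$, for each prime $p\ne\ell$. We deduce this from the matrix-tree theorem and the linear independence of eigenvectors with distinct eigenvalues. We then obtain their criterion for the number of prime factors to be unbounded without using Schinzel's theorem on primitive divisors, and we extend that criterion to all towers.

## 1. Statements and earlier work

Graphs are finite and may have loops and multiple edges. Each edge gives two opposite directed edges $e,\bar e$. Fix a prime $\ell$. An *abelian $\ell$-tower* is a sequence of covers of connected graphs
$$X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$$
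in which $X_n/X$ is Galois with cyclic deck group of order $\ell^n$. Let $\kappa_n$ be the number of spanning trees of $X_n$, and let $V$ be the vertex set of $X$.

Each deck group is a quotient of the next, so we can choose compatible generators $\sigma_n$. Choose also compatible lifts $v_n\in X_n$ of each $v\in V$. For a directed edge $e\colon v\to w$, the lift starting at $v_n$ ends at $\sigma_n^jw_n$ for a unique $j\in\mathbb Z/\ell^n\mathbb Z$. These residues are compatible as $n$ varies. They define the *voltage* $\alpha(e)\in\mathbb Z_\ell$, and $\alpha(\bar e)=-\alpha(e)$. If the tower was built from a voltage assignment, the obvious choices return that assignment.

Define a $V\times V$ matrix and its determinant by
$$(M(T)u)(v)=\sum_{e\colon v\to w}\bigl(u(v)-T^{\alpha(e)}u(w)\bigr),\qquad f(T)=\det M(T),$$
where the sum is over all directed edges leaving $v$. Thus $f$ is a finite integer combination of monomials $T^a$ with $a\in\mathbb Z_\ell$. It can be evaluated at an $\ell$-power root of unity in any field. Lemma 1 below shows that $f\neq0$. Write
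$$f=c\,g,$$
where $c\geq1$ is the greatest common divisor of the coefficients of $f$.

The main theorem of [LV], in its precise form (Theorem 2.1 there), is the following.

**Theorem A.** *Let $p\neq\ell$ be prime, and put $\mu=\operatorname{ord}_p(c)$. There is a least $n_0\ge1$ such that $g$ has no zero in $\overline{\mathbb F}_p$ of order $\ell^i$ with $i\geq n_0$. There is an integer $\nu$ such that*
$$\operatorname{ord}_p(\kappa_n)=\mu\ell^n+\nu\qquad\text{for all }n\ge n_0 .$$

Their second theorem concerns the number $\omega(\kappa_n)$ of distinct prime factors of $\kappa_n$.

**Theorem B.** *Suppose that all exponents of $f$ lie in $\mathbb Z$. Then $\omega(\kappa_n)\to\infty$ if $f$ has a root in $\overline{\mathbb Q}^{\times}$ that is not a root of unity. Otherwise $\omega(\kappa_n)$ is bounded.*

We also remove the hypothesis on the exponents.

**Theorem C.** *In every abelian $\ell$-tower, $\omega(\kappa_n)\to\infty$ unless $f=c\,(2-T^a-T^{-a})$ for some $a\in\mathbb Z_\ell^\times$. In that exceptional case, $\kappa_n=\kappa_0\,\ell^n c^{\ell^n-1}$ for all $n$.*

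### Earlier proofs

Lei and Vallières express $\kappa_n$ through special values of Artin–Ihara $L$-functions. They obtain the existence of $n_0$, which is the crux of Theorem A, by citing Sinnott [Si, Theorem 2.2]. Sinnott's method isolates a coefficient by taking a trace down a cyclotomic tower of finite fields. For this one first determines the degrees in that tower and the traces of the roots of unity.

Lei and Müller [LM, §6] treat $\mathbb Z_\ell^d$-towers of digraphs, following Sinnott's proof. Pengo and Vallières [PV] give a different proof, using the $p$-adic roots of $f$, which applies only to integer voltages.

The proof of Theorem B in [LV] uses Schinzel's theorem on primitive divisors in number fields [Sc], which rests on lower bounds for linear forms in logarithms.

### What is new

1. **Theorem A.** The crux reduces to one observation: for $\xi$ of large $\ell$-power order, the monomials of $g(\xi)$ are eigenvectors of a single power of Frobenius, with distinct eigenvalues. No field degree or trace is computed, and no $L$-functions or extensions of $\mathbb Q_p$ appear. Section 2 is the complete proof. It needs no restriction on valencies or on the Euler characteristic.
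2. **Theorem B.** It follows from Section 2 and an elementary comparison of sizes, so no transcendence theory is needed.
3. **Theorem C.** To our knowledge the statement is new. It proves the unboundedness suggested by the numerical evidence in [LV, Example 4.6].

Several ingredients are known. Lemma 1 is the standard Fourier decomposition of the Laplacian of a cyclic cover; compare [KMM]. The statement of Lemma 2 is essentially Sinnott's. Our proof shares with his method the elementary behaviour of powers of $p$ modulo $\ell^n$, and viewing radicals as eigenvectors is familiar from Kummer theory. Lemma 4 is a consequence of Forman's determinant formula [F], and its consequence for roots on the unit circle appears for integer voltages in [KMM, §8]. We prove all these lemmas directly.

## 2. Proof of Theorem A

The Laplacian of a graph is the operator $(\Delta u)(x)=\sum_{e\colon x\to y}(u(x)-u(y))$. We use Kirchhoff's matrix-tree theorem in the following form. For a connected graph, $0$ is a simple eigenvalue of $\Delta$, and the product of the other eigenvalues is the number of vertices times the number of spanning trees.

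**Lemma 1.** *We have $f(1)=0$ and, with $\zeta$ ranging over complex numbers,*
$$\ell^n\kappa_n=\kappa_0\prod_{\zeta^{\ell^n}=1,\ \zeta\ne1}f(\zeta).$$

*Proof.* The space of complex functions on the vertices of $X_n$ is the direct sum of the eigenspaces of $\sigma_n$. For $\zeta^{\ell^n}=1$, the $\zeta$-eigenspace consists of the functions $\sigma_n^jv_n\mapsto\zeta^ju(v)$ with $u\in\mathbb C^V$. By the definition of $\alpha$, the Laplacian of $X_n$ acts on this space as $M(\zeta)$. The block $M(1)$ is the Laplacian of $X$, so it accounts for the only zero eigenvalue. Multiplying the nonzero eigenvalues gives $\ell^n|V|\kappa_n=|V|\kappa_0\prod_{\zeta\neq1}f(\zeta)$. ∎

**Lemma 2.** *Let $p\ne\ell$ be prime and let $A\subset\mathbb Z_\ell$ be finite. For all large $n$ and all $\xi\in\overline{\mathbb F}_p$ of order $\ell^n$, the elements $\xi^a$ $(a\in A)$ are linearly independent over $\mathbb F_p$.*

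*Proof.* Choose $m$ so that the elements of $A$ are distinct modulo $\ell^m$. Put $s=\operatorname{ord}_\ell(p^{\ell(\ell-1)}-1)\geq2$, and let $n\ge m+\max(m,s)$.

If an integer $q>1$ is congruent to $1$ modulo $\ell^2$, then
$$\frac{q^\ell-1}{q-1}=1+q+\dots+q^{\ell-1}\equiv\ell\pmod{\ell^2}.$$
So replacing $q$ by $q^\ell$ raises $\operatorname{ord}_\ell(q-1)$ by exactly one. Since $n-m\ge s$, some power $q$ of $p$ therefore has $\operatorname{ord}_\ell(q-1)=n-m$.

Then $\eta=\xi^{q-1}$ has order $\ell^m$, and it lies in $\mathbb F_q$ because $\ell^m\mid q-1$. The map $x\mapsto x^q$ on $\overline{\mathbb F}_p$ is $\mathbb F_q$-linear, and
$$(\xi^a)^q=\eta^a\,\xi^a .$$
Thus the $\xi^a$ are eigenvectors with distinct eigenvalues $\eta^a\in\mathbb F_q$. They are linearly independent over $\mathbb F_q$, and hence over $\mathbb F_p$. ∎

*Proof of Theorem A.* For $i\geq1$, let $\zeta\in\mathbb C$ have order $\ell^i$, and put
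$$N_i=\prod_{j\in(\mathbb Z/\ell^i\mathbb Z)^\times}g(\zeta^j).$$
This is the norm of $g(\zeta)\in\mathbb Z[\zeta]$, so it is an integer. Lemma 1 reads
$$\ell^n\kappa_n=\kappa_0\,c^{\ell^n-1}N_1\cdots N_n. \tag{1}$$
In particular every $N_i$ is positive.

If $\xi\in\overline{\mathbb F}_p$ has order $\ell^i$, then $\zeta\mapsto\xi$ defines a ring homomorphism $\mathbb Z[\zeta]\to\overline{\mathbb F}_p$, which sends $N_i$ to $\prod_jg(\xi^j)$. So $p\mid N_i$ exactly when $g$ has a zero of order $\ell^i$ in $\overline{\mathbb F}_p$.

Some coefficient of $g$ is prime to $p$. By Lemma 2, applied to the exponents of $g$, there is no such zero for large $i$. Hence $n_0$ exists, and $p\nmid N_i$ for $i\ge n_0$. For $n\ge n_0$, formula (1) gives
$$\operatorname{ord}_p(\kappa_n)=\mu\ell^n+\nu,\qquad \nu=\operatorname{ord}_p(\kappa_0N_1\cdots N_{n_0-1})-\mu .\qquad∎$$

The proof also gives the explicit bound $n_0\le m+\max(m,s)$.

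## 3. Proof of Theorem B

We first turn the question about prime factors into a question about size.

**Lemma 3.** *If the sequence $(N_n)$ is bounded, then so is $\omega(\kappa_n)$. Otherwise $\omega(\kappa_n)\to\infty$.*

*Proof.* The first assertion is immediate from (1).

Let $\zeta\in\mathbb C$ have order $\ell^n$ with $n\geq 1$, and put $\pi=1-\zeta$. Recall that $\pi$ has norm $\ell$, and that $\ell$ is a unit times $\pi^{\varphi(\ell^n)}$ in $\mathbb Z[\zeta]$. Thus $\operatorname{ord}_\ell N_n=\operatorname{ord}_\pi g(\zeta)$. This is positive because $g(1)=0$. By (1), $\kappa_n$ is therefore divisible by both $\kappa_{n-1}$ and $N_n/\ell$.

Choose $L=\ell^m$ so that the exponents of $g$ are distinct modulo $L$. For $n>m$ we have $L\le\varphi(\ell^n)$, so
$$\mathbb Z[\zeta]/(\pi^L)\cong\mathbb F_\ell[T]/\bigl((T-1)^L\bigr)=\mathbb F_\ell[T]/(T^L-1).$$
The monomials of $g$ map to distinct members of the basis $1,T,\dots,T^{L-1}$, and some coefficient of $g$ is prime to $\ell$. So $g(\zeta)$ has nonzero image, which means that $\operatorname{ord}_\ell N_n<L$.

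Suppose that $\omega(\kappa_n)$ does not tend to infinity. Since $\kappa_{n-1}\mid\kappa_n$, one finite set contains the prime factors of all the $\kappa_n$. The same is then true of the $N_n$. By Section 2, each prime $p\neq\ell$ divides only finitely many $N_n$. So for large $n$ the number $N_n$ is a power of $\ell$, and hence $N_n<\ell^L$. ∎

To estimate $N_n$, fix a spanning tree of $X$ and a root. Let $\beta(v)$ be the sum of the voltages along the tree path from the root to $v$. For each edge $e\colon v\to w$, replace $\alpha(e)$ by $\alpha(e)+\beta(v)-\beta(w)$. This amounts to changing the lifts $v_n$. It conjugates $M(T)$ by the diagonal matrix with entries $T^{\beta(v)}$, so it does not change $f$. We may therefore assume that $\alpha$ vanishes on the tree.

Let $\Lambda\subset\mathbb Z_\ell$ be the abstract subgroup generated by the voltages. It is free abelian of finite rank $d$. Since $X_1$ is connected, some voltage is an $\ell$-adic unit, and in particular $d\ge1$. For a character $\chi\colon\Lambda\to S^1$, define $M(\chi)$, $f(\chi)$ and $g(\chi)$ by substituting $\chi(a)$ for $T^a$.

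**Lemma 4.** *For every character $\chi$ and every directed edge $e$,*
$$f(\chi)\ge|1-\chi(\alpha(e))|^2. \tag{2}$$
*Consequently $f(\chi)=0$ only for the trivial character, and the exponents of $f$ generate $\Lambda$.*

*Proof.* Orient the edges of $X$. Let $B$ be the matrix whose row for an oriented edge $e\colon v\to w$ is the linear form $u(v)-\chi(\alpha(e))u(w)$. Then $M(\chi)=B^*B$. By the Cauchy–Binet formula, $f(\chi)$ is the sum of the squared absolute values of the $|V|\times|V|$ minors of $B$. In particular $f(\chi)\geq 0$, which is (2) for tree edges.

For any other edge $e\colon v\to w$, take the minor formed by $e$ and the tree. The form $u(v)-u(w)$ is a combination of tree rows, so the row of $e$ can be replaced by $(1-\chi(\alpha(e)))u(w)$. The tree rows together with $u(w)$ are a $\mathbb Z$-basis of the integer linear forms in $u$. The minor is therefore $\pm(1-\chi(\alpha(e)))$, which proves (2).

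By (2), $f(\chi)=0$ forces $\chi=1$. A character that is trivial on the exponents of $f$ has $f(\chi)=f(1)=0$, so it is trivial. Hence the exponents generate $\Lambda$. ∎

**Towers with $d=1$.** Write $\Lambda=a\mathbb Z$ with $a\in\mathbb Z_\ell^\times$, and $g(T)=G(T^a)$ with $G\in\mathbb Z[x^{\pm1}]$. By Lemma 4, $G$ is real on the unit circle and vanishes there only at $1$. In particular $G(x)=G(1/x)$, so
$$G(x)=b\,x^{-k}\prod_{j=1}^{2k}(x-\rho_j),$$
where $b$ is a nonzero integer, $k\geq1$, and the set of roots is closed under inversion. The map $\zeta\mapsto\zeta^a$ permutes the roots of unity of order $\ell^n$. Therefore
$$N_n=|b|^{\varphi(\ell^n)}\prod_{j=1}^{2k}|\Phi_{\ell^n}(\rho_j)|,\qquad\text{where }\ \Phi_{\ell^n}(\rho)=\sum_{r=0}^{\ell-1}\rho^{\,r\ell^{n-1}}.$$
The factor $|\Phi_{\ell^n}(\rho)|$ equals $\ell$ if $\rho=1$, tends to $1$ if $|\rho|<1$, and tends to infinity if $|\rho|>1$. There are two cases.

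* **(i)** $G$ has a root other than $1$. Then it has a root outside the unit circle, and $N_n\to\infty$.
* **(ii)** The only root of $G$ is $1$. Then $b=\pm1$, because the coefficients of $G$ are coprime. So $N_n=\ell^{2k}$ for all $n$.

*Proof of Theorem B.* If the exponents of $f$ are integers, Lemma 4 gives $\Lambda\subset\mathbb Z$. So $d=1$ and $f(T)=c\,G(T^a)$ with $a$ a nonzero integer. In case (i), $f$ has a root off the unit circle, and $\omega(\kappa_n)\to\infty$ by Lemma 3. In case (ii), every root of $f$ is a root of unity, and $\omega(\kappa_n)$ is bounded by Lemma 3. ∎

## 4. Proof of Theorem C

This section is not needed for Theorems A and B.

If $g=2-T^a-T^{-a}$ with $a\in\mathbb Z_\ell^\times$, then $N_n=\ell^2$ for all $n$, and (1) gives the stated formula for $\kappa_n$. By Lemma 3, it remains to show that $(N_n)$ is unbounded for every other tower.

Suppose first that $d=1$. Case (i) is already settled. In case (ii), $G(x)=|1-x|^{2k}$ on the unit circle. Inequality (2) gives $c\,|1-x|^{2k}\ge|1-x^r|^2$ there, for some nonzero integer $r$. Letting $x\to1$ forces $k=1$, so $g=2-T^a-T^{-a}$.

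Now suppose that $d\geq2$. A basis of $\Lambda$ identifies its character group with $(S^1)^d$, and identifies $g$ with a Laurent polynomial $G$ in $d$ variables. All integrals below use Haar probability measure. We use the basic fact about Mahler measure that, for a nonzero Laurent polynomial $P$ with integer coefficients, $\log|P|$ is integrable on the torus and $\int\log|P|\geq0$ [EW, Chapter 3]. We shall prove
$$\liminf_{n\to\infty}\ \ell^{-n}\log(N_1\cdots N_n)\ \ge\ \int\log G\ >\ 0, \tag{3}$$
which shows that $(N_n)$ is unbounded. Much more general convergence theorems for such averages are known [DH], but (2) allows a direct argument here.

*The second inequality.* Write
$$G(x,y)=\sum_{j=-k}^kG_j(x)\,y^j,\qquad x\in(S^1)^{d-1},\ y\in S^1,$$
with $k$ minimal. Since $G$ is real on the torus, $G_{-j}(x)=\overline{G_j(x)}$, and so $G_k\ne0$. Also $k\geq1$, since on the unit circle $G(1,y)$ vanishes exactly at $y=1$.

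As $d\geq2$, almost every $x$ satisfies $x\neq1$ and $G_k(x)\ne0$. For such $x$, the polynomial $y^kG(x,y)$ has no root on the unit circle, by Lemma 4. The product of its $2k$ roots has absolute value $1$, so some root lies outside the circle. Jensen's formula gives
$$\int\log G(x,y)\,dy>\log|G_k(x)|.$$
Integrating over $x$ yields $\int\log G>\int\log|G_k|\ge0$.

*The first inequality.* Choose a voltage $a$ that is an $\ell$-adic unit, and put $h(\chi)=|1-\chi(a)|^2$. Then $h$ is nonzero almost everywhere, and $\int\log h=0$. Define $H=\log(G/h)$ where $h\neq0$, and $H=-\log c$ where $h=0$. By (2), $H\geq-\log c$ everywhere. It follows that $H$ is lower semicontinuous, and so is an increasing limit of continuous functions.

For $\zeta^{\ell^n}=1$, let $\chi_\zeta$ be the character $\lambda\mapsto\zeta^\lambda$ of $\Lambda$. For each nonzero $\lambda\in\Lambda$, the sum $\sum_\zeta\chi_\zeta(\lambda)$ vanishes as soon as $\ell^n\nmid\lambda$. By Weyl's criterion, the $\chi_\zeta$ become equidistributed in the torus as $n\to\infty$. Applying this to continuous functions increasing to $H$, and using monotone convergence, we get
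$$\liminf_{n\to\infty}\ \ell^{-n}\sum_{\zeta^{\ell^n}=1}H(\chi_\zeta)\ \ge\ \int H=\int\log G .$$
Finally $\prod_{\zeta\neq1}h(\chi_\zeta)=\ell^{2n}$, so the sum on the left equals $\log(N_1\cdots N_n)-2n\log\ell-\log c$. This proves (3), and with it Theorem C. ∎

The tower in [LV, Example 4.6] lies over a bouquet of two loops, with $\ell=2$ and voltages $5$ and $\sqrt{17}$. It has $d=2$, so $\omega(\kappa_n)\to\infty$.
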